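\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}

\title[Dirac operators on $\mathbb{C}\mathrm{P}^\ell_q$ without the Casimir]{Dirac Operators on Quantum Projective Spaces without the Casimir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Uq}[1]{U_q(\mathfrak{su}(#1))}
\newcommand{\Kq}{U_q(\mathfrak{u}(\ell))}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Aq}{\mathcal{A}(\CP_q^{\ell})}
\newcommand{\Gr}[1]{\mathtt{Gr}^{#1}_q}
\newcommand{\az}{\triangleright}
\newcommand{\za}{\triangleleft}
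\newcommand{\inner}[1]{\left<#1\right>}
\newcommand{\deb}{\bar{\partial}}
\newcommand{\Jb}{\mathcal{J}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\cc}{\mathsf{C}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Andrea and D\k{a}browski that their operators $D_N$, $N\in\Z$, define $0^+$-dimensional equivariant even spectral triples over $\CP^\ell_q$, with a real structure when $2N=\ell+1$. The matrix elements of $D_N$ are expressed through a single Chevalley generator, and no Casimir operator is used. The proof gives the spectrum in closed form, for all $\ell\geq 1$, all $N$ and all $0<q<1$.
\end{abstract}

\maketitle

\section{Introduction}
The quantum irreducible flag manifolds carry a canonical differential calculus \cite{HK06} and equivariant Dirac operators with bounded commutators \cite{Kra04}. The hard step in making a spectral triple out of such an operator is the compactness of its resolvent. For the quantum projective spaces $\CP^\ell_q$ this was achieved by D'Andrea and D\k{a}browski \cite{DD10}, after the cases $\ell=1$ \cite{DS03} and $\ell=2$ \cite{DDL08}. They obtained a $0^+$-dimensional spectral triple $(\Aq,\HH_N,D_N)$ for each $N\in\Z$, and a real structure for $2N=\ell+1$. Their proof compares $D_N^2$ with a Casimir operator, and requires the commutation relations and the coproducts of the non-simple root vectors.

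Two other approaches are known. Matassa \cite{Mat18} derived the compactness of the resolvent from a Parthasarathy-type formula, computed with the quantum Clifford algebra of \cite{KTS15}. Das, \'O~Buachalla and Somberg \cite{DOS20} treated the untwisted Dolbeault--Dirac operator by means of noncommutative K\"ahler structures, Hodge decomposition and highest weight vectors.

In this paper we prove the whole theorem of \cite{DD10}, for the same operators and the same real structure, from one elementary observation. On $\CP^1_q$ the Dolbeault operator $\deb$ is, up to a scalar, the action of the generator $F$. For any $\ell$ this remains true of its \emph{matrix elements}: $\inner{\eta,\deb\omega}$ is an explicit multiple of the matrix element of $F_\ell$ between one component of $\omega$ and one component of $\eta$ (Lemma \ref{lemma:key}). The coproduct of $F_\ell$ then gives the Leibniz rule, hence bounded commutators and the first order condition. The antipode of $F_\ell$ gives the commutation with the real structure. Finally, the Leibniz rule computes $\deb$ on all highest weight vectors by a one-line induction, and the real structure turns the same formula into one for $\deb^\dag$. The non-zero eigenvalues of $D_N$, of which \cite{DD10} gives the asymptotic behaviour, come out as
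$$
\pm\, q^{-\frac{\ell+1}{2}}\sqrt{[r+k]\,[s+\ell+1-k]}\;,\qquad 1\leq k\leq\ell\,,\quad r,s\geq 0\,,\quad k+r-s=N\;.
$$
We need no Casimir operator, no commutation relations among non-simple root vectors, no Clifford relations and no K\"ahler structure.

The construction is that of \cite{DD10}. Our preparatory Lemmas \ref{lemma:Z}, \ref{lemma:comp} and \ref{lemma:star} and the Leibniz rule have counterparts there, and are proved again here. The idea of using multiplicity one and the Leibniz rule along sequences of highest weight vectors is due, for $N=0$, to \cite{DOS20}. Its classical model is Folland's computation of $\deb_b$ on spheres \cite{Fol72}. A computation on single components of highest weight vectors was carried out for a quantum quadric in \cite{DOW22}. We quote without proof only general facts on $\Uq{\ell+1}$ and $SU_q(\ell+1)$, stated in the next two sections.

The paper is arranged as follows. Sec.~\ref{sec:U} deals with $\Uq{\ell+1}$, the Grassmann algebra and the vector fields, and Sec.~\ref{sec:O} with $\CP^\ell_q$ and its equivariant modules. In Sec.~\ref{sec:forms} we prove the main lemma and apply it to forms. The theorem is stated and proved in Sec.~\ref{sec:triples}. Appendix \ref{app:A} lists the axioms of a spectral triple, and Appendix \ref{app:B} matches our formul{\ae} with those in the literature.

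\section{Preliminaries about $\Uq{\ell+1}$}\label{sec:U}
We fix $0<q<1$ and $\ell\geq 1$, and write $n:=\ell+1$ and $[x]:=(q^x-q^{-x})/(q-q^{-1})$. The Hopf $*$-algebra $\U:=\Uq{n}$ has generators $K_i=K_i^*$, $K_i^{-1}$, $E_i$, $F_i=E_i^*$, with $1\leq i\leq\ell$. The $K_i$ commute and, if $(a_{ij})$ is the Cartan matrix of type $A_\ell$,
\begin{gather*}
K_iE_jK_i^{-1}=q^{a_{ij}/2}E_j\;,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{q-q^{-1}}\;,\\
E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2=0\quad(|i-j|=1)\;,\qquad [E_i,E_j]=0\quad(|i-j|>1)\;.
\end{gather*}
Moreover $\Delta K_i=K_i\otimes K_i$ and $\Delta E_i=E_i\otimes K_i+K_i^{-1}\otimes E_i$, so that $S(E_i)=-qE_i$ and $S(F_i)=-q^{-1}F_i$. For $m\leq n$, the generators with index $i<m$ generate the Hopf subalgebra $\Uq{m}$. Adding $K_\ell^{\pm1}$ to $\Uq{\ell}$ we get $\Kq$.

A vector in a left or right module has weight $\lambda=\sum_i\lambda_i\ve_i\in\Z^n$ if each $K_i$ multiplies it by $q^{(\lambda_i-\lambda_{i+1})/2}$; weights are defined modulo $(1,\ldots,1)$. The element $K_\rho:=\prod_jK_j^{j(n-j)}$ multiplies such a vector by $q^{\frac12\sum_j(n+1-2j)\lambda_j}$, and $K_\rho F_i=q^{-1}F_iK_\rho$.

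Finite-dimensional modules are always assumed to be spanned by weight vectors. They are completely reducible. The irreducible ones, $V_\lambda$, are labelled by their highest weight $\lambda_1\geq\ldots\geq\lambda_n$, and $\dim V_\lambda$ is the polynomial in $\lambda$ given by Weyl's formula. We use two more standard facts (see \cite[Ch.~5]{Jan96} and \cite[Ch.~7]{KS97}).
\begin{itemize}
\item[(P)] \emph{Presentation.} $V_\lambda$ is the module generated by a vector $v$ of weight $\lambda$ with defining relations $E_iv=0$ and $F_i^{\lambda_i-\lambda_{i+1}+1}v=0$.
\item[(B)] \emph{Branching.} Under $\Kq$, $V_\lambda$ is the multiplicity free sum of the irreducible modules whose highest weight $\nu\in\Z^n$ satisfies $\sum_i\nu_i=\sum_i\lambda_i$ and $\lambda_1\geq\nu_1\geq\lambda_2\geq\ldots\geq\nu_\ell\geq\lambda_n$.
\end{itemize}

\subsection{The quantum Grassmann algebra}
Let $\Gr{m}$ be the algebra generated by $e_1,\ldots,e_m$ with relations $e_i^2=0$ and $e_je_i=-q^{-1}e_ie_j$ for $i<j$. Its part $W^m_k$ of degree $k$ has a basis of increasing monomials $e_I$, indexed by the $k$-element subsets $I\subset\{1,\ldots,m\}$. We set $W_k:=W^\ell_k$ and
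$$
|I|:=\sum\nolimits_{i\in I}i\;,\qquad \ve_I:=\sum\nolimits_{i\in I}\ve_i\;,\qquad I^c:=\{1,\ldots,m\}\smallsetminus I\;.
$$
We write $I\xrightarrow{j}I'$ if $j\in I$, $j+1\notin I$, and $I'$ is obtained from $I$ by replacing $j$ with $j+1$.

The space $W^m_1$ carries the vector representation of $\Uq{m}$, and the relations span the $q$-symmetric submodule of $W_1^m\otimes W_1^m$. So $\Gr{m}$ is a $\Uq{m}$-module algebra. From the coproduct, $e_I$ has weight $\ve_I$ and
$$
F_je_I=e_{I'}\;,\qquad E_je_{I'}=e_I\qquad\text{if }\,I\xrightarrow{j}I'\;,
$$
while $E_j,F_j$ give zero in all other cases. In particular each $W^m_k$ is irreducible.

\subsection{Vector fields}
As in \cite{DD10}, let $M_\ell:=E_\ell$, $M_i:=E_iM_{i+1}-q^{-1}M_{i+1}E_i$, and
$$
Y_i:=K_iK_{i+1}\cdots K_\ell\,M_i^*\;,\qquad Z_i:=S^{-1}(Y_i)\;,\qquad 1\leq i\leq\ell\;.
$$
The last of these elements satisfies
\begin{equation}\label{eq:Zl}
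Z_\ell=-K_\ell^{-1}F_\ell\;,\qquad \Delta Z_\ell=Z_\ell\otimes 1+K_\ell^{-2}\otimes Z_\ell\;.
\end{equation}
Of the others we only need to know how they transform. Write $he_j=\sum_i\sigma_{ij}(h)e_i$ in $W_1$.

\begin{lemma}\label{lemma:Z}
For $h\in\Uq{\ell}$ we have $Z_ih=\sum_j\sigma_{ij}(h_{(1)})\,h_{(2)}Z_j$.
\end{lemma}

\begin{proof}
We may assume $\ell\geq2$. The right adjoint action $Y\cdot h:=S(h_{(1)})Yh_{(2)}$ is given by
$$
Y\cdot K_j=K_j^{-1}YK_j\;,\quad Y\cdot E_j=K_jYE_j-qE_jYK_j\;,\quad Y\cdot F_j=K_jYF_j-q^{-1}F_jYK_j\;.
$$
Moving the $K$'s to the left we find $Y_{i+1}\cdot F_i=K_i\cdots K_\ell(M_{i+1}^*F_i-q^{-1}F_iM_{i+1}^*)=Y_i$. In the same way, for $j=\ell-1$, we find $Y_\ell\cdot K_j=q^{-1/2}Y_\ell$ and
$$
Y_\ell\cdot E_j=K_jK_\ell[F_\ell,E_j]=0\;,\qquad
Y_\ell\cdot F_j^2=K_j^2K_\ell\bigl(F_\ell F_j^2-[2]F_jF_\ell F_j+F_j^2F_\ell\bigr)=0\;.
$$
The generators with $j<\ell-1$ commute with $Y_\ell$, so they act on it through the counit.

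Let $(f_i)$ be the dual basis of the right module $W_1^*$. By (P), transferred to right modules with the antipode, the relations found for $Y_\ell$ are defining relations for the generator $f_\ell$ of $W_1^*$. Since also $f_{i+1}\cdot F_i=f_i$, the map $f_i\mapsto Y_i$ is a module map, that is $Y_i\cdot h=\sum_j\sigma_{ij}(h)Y_j$. Applying $S^{-1}$ we get $S^{-1}(h_{(2)})Z_ih_{(1)}=\sum_j\sigma_{ij}(h)Z_j$. The claim follows from $Z_ih=h_{(3)}S^{-1}(h_{(2)})Z_ih_{(1)}$.
\end{proof}

\section{The space $\CP^\ell_q$ and its equivariant modules}\label{sec:O}
The algebra $\OO:=\A(SU_q(n))=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$ is the space of functions on $\U$ spanned by the matrix coefficients of the $V_\lambda$. Its product, involution and canonical actions are
$$
(ab)(t)=a(t_{(1)})b(t_{(2)})\;,\qquad a^*(t)=\overline{a(S(t)^*)}\;,\qquad (h\az a\za g)(t)=a(gth)\;.
$$
It is a module algebra for both actions, and
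\begin{equation}\label{eq:star}
h\az a^*\za g=\bigl(S(h)^*\az a\za S(g)^*\bigr)^*\;.
\end{equation}
It has no zero divisors \cite{LS93}. The Haar state $\varphi$ is faithful, is invariant under both actions, and satisfies $\varphi(ab)=\varphi\bigl(b\,(K_\rho^2\az a\za K_\rho^2)\bigr)$, see \cite[Sec.~11.3]{KS97}. For the inner product $(a,b):=\varphi(a^*b)$, left multiplication is a bounded $*$-representation of $\OO$, while $h\mapsto h\,\az$ and $h\mapsto\za\,S^{-1}(h)$ are $*$-representations of $\U$. In particular
\begin{equation}\label{eq:adj}
(a\za E_j,b)=q^2(a,b\za F_j)\;.
\end{equation}
By the modular property, $\cc a:=K_\rho\az a^*\za K_\rho$ is an antiunitary involution. By \eqref{eq:star} we have $(\cc b)\za F_\ell=-q^{-2}\cc(b\za E_\ell)$, and so by \eqref{eq:adj}
\begin{equation}\label{eq:C}
\bigl(\cc a,(\cc b)\za F_\ell\bigr)=-(b,a\za F_\ell)\;.
\end{equation}

Let $W$ be a $\Uq{m}$-module. We call $\omega\in\OO\otimes W$ \emph{equivariant} if $\omega\za h=h\omega$ for all $h\in\Uq{m}$, where $h$ acts on $\OO$ on the left hand side and on $W$ on the right hand side. Equivariance is preserved by module maps $W\to W'$. If $\omega\in\OO\otimes W$ and $\omega'\in\OO\otimes W'$ are equivariant, so is the element $\omega\otimes\omega'\in\OO\otimes W\otimes W'$ obtained by multiplying the coefficients. For $\omega=\sum_I\omega_Ie_I\in\OO\otimes W^m_k$, equivariance means that $\omega_I$ has right weight $\ve_I$ for $\Uq{m}$ and that, for $j<m$,
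\begin{equation}\label{eq:equiv}
\omega_I\za E_j=\omega_{I'}\;,\qquad\omega_{I'}\za F_j=\omega_I\qquad\text{if }\,I\xrightarrow{j}I'\;,
\end{equation}
with $E_j,F_j$ giving zero in all other cases.

The space $\Omega^k_N$ of antiholomorphic $k$-forms with twist $N\in\Z$ consists of the equivariant $\omega\in\OO\otimes W_k$ such that $\omega_I$ has right weight $\ve_I+(N-k)\ve_n$ for $\U$. We set $\Omega^\bullet_N:=\bigoplus_{k=0}^\ell\Omega^k_N$ and $\Aq:=\Omega^0_0$. These spaces are stable under the left action of $\U$. In the tensor product algebra $\OO\otimes\Gr{\ell}$ we have $\Omega^k_N\,\Omega^{k'}_{N'}\subset\Omega^{k+k'}_{N+N'}$. The inner product is $\inner{\omega,\omega'}:=\sum_I(\omega_I,\omega'_I)$.

For a $k$-element set $I\subset\{1,\ldots,\ell\}$ let $p_I:=q^{2|I|-nk}$, and note that $p_{I^c}=p_I^{-1}$.

\begin{lemma}\label{lemma:comp}
If $\omega,\omega'\in\OO\otimes W^m_k$ are equivariant, then $q^{-2|I|}(\omega_I,\omega'_I)$ is independent of $I$. For $m=\ell$ and any $I$ we have
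\begin{equation}\label{eq:comp}
\inner{\omega,\omega'}=\frac{[\ell]!}{[k]!\,[\ell-k]!}\,p_I^{-1}(\omega_I,\omega'_I)\;.
\end{equation}
\end{lemma}

\begin{proof}
If $I\xrightarrow{j}I'$, then $(\omega_{I'},\omega'_{I'})=(\omega_I\za E_j,\omega'_{I'})=q^2(\omega_I,\omega'_I)$ by \eqref{eq:adj} and \eqref{eq:equiv}. Any two $k$-element sets are connected by such arrows. Equation \eqref{eq:comp} follows, since $\sum_Ip_I=[\ell]!/([k]![\ell-k]!)$ by the $q$-binomial theorem.
\end{proof}

\section{Antiholomorphic forms}\label{sec:forms}

\subsection{The Dolbeault operator}
Let $\mm:W_1\otimes W_k\to W_{k+1}$ be the product. For $\omega\in\Omega^k_N$ define
$$
\nabla\omega:=\sum\nolimits_{i,I}(\omega_I\za Z_i)\,e_i\otimes e_I\in\OO\otimes W_1\otimes W_k\;,\qquad \deb\omega:=\mm\nabla\omega\;.
$$
Lemma \ref{lemma:Z} says that $\nabla\omega$ is equivariant. As $Z_i$ adds $\ve_i-\ve_n$ to the right weight, $\deb$ maps $\Omega^k_N$ into $\Omega^{k+1}_N$. It commutes with the left action of $\U$, whose isotypic components are finite-dimensional and mutually orthogonal. Hence $\deb$ has an adjoint $\deb^\dag$ on $\Omega^\bullet_N$, which also commutes with the left action.

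The next lemma is the basis of all that follows.

\begin{lemma}\label{lemma:key}
Let $0\leq k<\ell$, and let $\tau=\sum\tau_{i,I}\,e_i\otimes e_I\in\OO\otimes W_1\otimes W_k$ and $\eta\in\OO\otimes W_{k+1}$ be equivariant. If $I$ is a $k$-element set not containing $\ell$, and $J=I\cup\ell$, then
\begin{equation}\label{eq:key}
\bigl(\eta_J,(\mm\tau)_J\bigr)=(-1)^k[k+1]\,(\eta_J,\tau_{\ell,I})\;.
\end{equation}
In particular, if $\tau_{\ell,I}=\zeta_J$ for an equivariant $\zeta\in\OO\otimes W_{k+1}$, then $\mm\tau=(-1)^k[k+1]\,\zeta$.
\end{lemma}

\begin{proof}
As $I$ varies in $\{1,\ldots,\ell-1\}$, the three families $\eta_{I\cup\ell}$, $(\mm\tau)_{I\cup\ell}$ and $\tau_{\ell,I}$ are equivariant for $\Uq{\ell-1}$. By Lemma \ref{lemma:comp} both sides of \eqref{eq:key} are proportional to $q^{2|I|}$, and we may take $J=\{\ell-k,\ldots,\ell\}$.

Put $t_i:=(\eta_J,\tau_{i,J\smallsetminus i})$ for $i\in J$. If $i,i+1\in J$, the equivariance of $\tau$ gives
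$$
\tau_{i+1,J\smallsetminus i}\za F_i=q^{-\frac12}\tau_{i,J\smallsetminus i}+q^{\frac12}\tau_{i+1,J\smallsetminus(i+1)}\;.
$$
The left hand side is orthogonal to $\eta_J$ by \eqref{eq:adj}, because $\eta_J\za E_i=0$. Thus $t_i=-q\,t_{i+1}$. Since $e_{\ell-r}\,e_{J\smallsetminus(\ell-r)}=(-q)^{r-k}e_J$, we get
$$
\bigl(\eta_J,(\mm\tau)_J\bigr)=\sum_{r=0}^k(-q)^{r-k}t_{\ell-r}=\sum_{r=0}^k(-q)^{2r-k}t_\ell=(-1)^k[k+1]\,t_\ell\;.
$$
For the last claim take $\eta=\mm\tau-(-1)^k[k+1]\zeta$. Then $\eta_J=0$ by \eqref{eq:key}, and $\eta=0$ by \eqref{eq:comp}.
\end{proof}

We rescale the Dolbeault operator by setting $d:=q^{\frac12(k-N)}\deb$ on $\Omega^k_N$. If $\ell\notin I$ we have $\omega_I\za K_\ell=q^{\frac12(k-N)}\omega_I$, so the new factor cancels the $K_\ell^{-1}$ in \eqref{eq:Zl}. Taking $\tau=\nabla\omega$ in \eqref{eq:key} and using \eqref{eq:comp}, we obtain
\begin{equation}\label{eq:F}
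\inner{\eta,d\omega}=(-1)^{k+1}c_k\,p_J^{-1}\,(\eta_J,\omega_I\za F_\ell)\;,\qquad c_k:=\frac{[\ell]!}{[k]!\,[\ell-1-k]!}\;,
\end{equation}
for all $\omega\in\Omega^k_N$, $\eta\in\Omega^{k+1}_N$ and all $I,J$ as in the lemma.

\begin{prop}\label{prop:Leib}
Let $f\in\Omega^0_M$, $\omega\in\Omega^k_N$ and $g\in\Omega^0_{M'}$, with $g\za F_\ell=0$. Then
$$
\deb(f\omega g)=(\deb f)\,\omega g+q^Mf(\deb\omega)g\;.
$$
\end{prop}

\begin{proof}
For $k=\ell$ both sides are zero. For $k<\ell$, the difference of the two sides is $\mm\tau$, where $\tau:=\nabla(f\omega g)-\deb f\otimes\omega g-q^Mf(\nabla\omega)g$ is equivariant. Since $f\za K_\ell^{-2}=q^Mf$, equation \eqref{eq:Zl} gives $\tau_{\ell,I}=0$. Apply Lemma \ref{lemma:key} with $\zeta=0$.
\end{proof}

\subsection{Reality}
For $\omega\in\OO\otimes W^m_k$ define $\omega^\star\in\OO\otimes W^m_{m-k}$ by
$$
(\omega^\star)_I:=(-q)^{|I|}(\omega_{I^c})^*\;.
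$$
For $a,b\in\OO$ and $h\in\U$ we have
\begin{equation}\label{eq:starprop}
(a\omega b)^\star=b^*\omega^\star a^*\;,\qquad (h\az\omega)^\star=S(h)^*\az\omega^\star\;.
\end{equation}

\begin{lemma}\label{lemma:star}
If $\omega$ is equivariant, so is $\omega^\star$. If $\omega\in\Omega^k_N$, then $\omega^\star\in\Omega^{\ell-k}_{n-N}$.
\end{lemma}

\begin{proof}
By \eqref{eq:star}, $a^*\za E_j=-q(a\za F_j)^*$ and $a^*\za F_j=-q^{-1}(a\za E_j)^*$. Passing to complements reverses the arrows $\xrightarrow{j}$, and $|I|$ increases by one along each arrow. This proves \eqref{eq:equiv} for $\omega^\star$. The involution changes the sign of weights, and $-\ve_{I^c}$ equals $\ve_I$ as a weight of $\Uq{m}$. For $m=\ell$, the weight $-\ve_{I^c}-(N-k)\ve_n$ of $\U$ equals $\ve_I+\{(n-N)-(\ell-k)\}\ve_n$.
\end{proof}

We define $\Jb:\Omega^k_N\to\Omega^{\ell-k}_{n-N}$ by
\begin{equation}\label{eq:J}
\Jb\omega:=q^{\frac{\ell}{2}(N-n)}K_\rho\az\omega^\star\;.
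\end{equation}
This is the real structure of \cite{DD10}, see Appendix \ref{app:B}. From the weight of $\omega_I$ we read
\begin{equation}\label{eq:Krho}
\omega_I\za K_\rho=q^{nk-|I|-\frac{\ell}{2}N}\omega_I\;.
\end{equation}
Since $|I|+|I^c|=\frac12\ell n$, the definition can then be rewritten as
\begin{equation}\label{eq:JC}
(\Jb\omega)_{I^c}=(-1)^{|I^c|}\,p_I^{-1}\,\cc\omega_I\;.
\end{equation}

\begin{prop}\label{prop:J}
The map $\Jb$ is antiunitary, $\Jb^2=(-1)^{\frac12\ell n}$, and $\Jb d^\dag=d\Jb$. Moreover $(d^\dag\eta)^\star=d(\eta^\star)$ for every form $\eta$.
\end{prop}

\begin{proof}
The value of $\Jb^2$ follows from \eqref{eq:JC}, and $\inner{\Jb\omega,\Jb\omega'}=\inner{\omega',\omega}$ follows from \eqref{eq:JC} and \eqref{eq:comp}. Let $\omega,\eta,I,J$ be as in \eqref{eq:F}. We apply \eqref{eq:F} in degree $\ell-1-k$, to the sets $J^c$ and $I^c=J^c\cup\ell$. As $c_{\ell-1-k}=c_k$, equations \eqref{eq:JC} and \eqref{eq:C} give
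\begin{align*}
\inner{\Jb\omega,d\Jb\eta}&=(-1)^{\ell-k}c_k\,p_I\,\bigl((\Jb\omega)_{I^c},(\Jb\eta)_{J^c}\za F_\ell\bigr)\\
&=(-1)^kc_k\,p_J^{-1}\bigl(\cc\omega_I,(\cc\eta_J)\za F_\ell\bigr)=\inner{\eta,d\omega}\;.
\end{align*}
The last term equals $\inner{\Jb\omega,\Jb d^\dag\eta}$, so $d\Jb=\Jb d^\dag$. The statement on $\star$ follows from \eqref{eq:J}, because $K_\rho\az$ commutes with $d$.
\end{proof}

\subsection{Quantum minors}
For $w\in\Gr{n}$, let $\Phi(w)\in\OO\otimes\Gr{n}$ be the function $h\mapsto hw$ on $\U$; its components are combinations of quantum minors. It is the only $\U$-equivariant element with value $w$ at $1$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(ww')=\Phi(w)\Phi(w')\;,\qquad \Phi(hw)=h\az\Phi(w)\;,\qquad\Phi(w^\star)=\Phi(w)^\star\;,
\end{equation}
where $\star$ is taken with $m=n$. For $w\in W^n_k$, $1\leq k\leq\ell$, we separate the terms containing $e_n$:
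$$
\Phi(w)=\mu(w)+\theta(w)\,e_n\;,\qquad \mu(w)\in\Omega^k_k\;,\quad\theta(w)\in\Omega^{k-1}_k\;.
$$
The maps $\mu,\theta$ are $\U$-linear, and they are non-zero because $\Phi(w)(1)=w$. As $W^n_k$ is irreducible, they are injective. The last identity in \eqref{eq:Phi} reads
\begin{equation}\label{eq:dual}
\theta(w)^\star=\mu(w^\star)\;,\qquad\mu(w)^\star=(-q)^{-n}\theta(w^\star)\;.
\end{equation}
We call $x_i:=\theta(e_i)\in\Omega^0_1$ and $y_i:=x_i^*\in\Omega^0_{-1}$, for $1\leq i\leq n$. From $x_i\za E_\ell=0$ we get $y_i\za F_\ell=0$.

\begin{lemma}\label{lemma:d}
Let $w\in W^n_k$, $1\leq k\leq\ell$, and suppose that $e_iw=0$. For all $j$ and all $r,s\geq0$,
$$
d\bigl(x_i^r\,\theta(w)\,y_j^s\bigr)=(-1)^kq^{\frac12(s-r)}[r+k]\;x_i^r\,\mu(w)\,y_j^s\;.
$$
\end{lemma}

\begin{proof}
Write $\theta,\mu,x,\xi$ for $\theta(w),\mu(w),x_i,\mu(e_i)$. If $\ell\notin I$, then $\theta_I\za Z_\ell=-q^{1/2}\mu_{I\cup\ell}$ by \eqref{eq:Zl} and the equivariance of $\Phi(w)$. So Lemma \ref{lemma:key} gives
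$$
\deb\theta=(-1)^kq^{\frac12}[k]\,\mu\;,\qquad\text{and likewise}\qquad\deb x=-q^{\frac12}\xi\;.
$$
By \eqref{eq:Phi}, $(\xi+xe_n)(\mu+\theta e_n)=0$ and $(\xi+xe_n)^2=0$. The terms containing $e_n$ yield
$$
\xi\theta=-(-q)^{-k}x\mu\;,\qquad \xi x=q^{-1}x\xi\;.
$$
Now $\deb(x^r\theta)=(-1)^kq^{1/2}[r+k]\,x^r\mu$ follows by induction on $r$. Indeed, by Proposition \ref{prop:Leib},
$$
\deb(x^{r+1}\theta)=(\deb x)\,x^r\theta+qx\,\deb(x^r\theta)=(-1)^kq^{\frac12}\bigl(q^{-r-k}+q[r+k]\bigr)x^{r+1}\mu\;,
$$
and the bracket is $[r+k+1]$. By the same proposition, $\deb$ commutes with right multiplication by $y_j$. Finally $x^r\theta y_j^s\in\Omega^{k-1}_{k+r-s}$, and on this space $d=q^{\frac12(s-r-1)}\deb$.
\end{proof}

\subsection{Harmonic decomposition}
Let $T_N$ be the set of triples of integers $t=(k,r,s)$ with $1\leq k\leq\ell$, $r,s\geq0$ and $k+r-s=N$. For $t\in T_N$ put $w_k:=e_1e_2\cdots e_k$ and
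$$
\omega_t:=x_1^r\,\theta(w_k)\,y_n^s\in\Omega^{k-1}_N\;,\qquad \eta_t:=x_1^r\,\mu(w_k)\,y_n^s\in\Omega^k_N\;.
$$
These forms are non-zero, since $\OO$ has no zero divisors. Each factor is annihilated by the left action of all the $E_i$ (for $y_n$, use \eqref{eq:star} and $F_ie_n=0$). Thus $\omega_t$ and $\eta_t$ are highest weight vectors, of weight
$$
\lambda(t):=r\ve_1+(\ve_1+\ldots+\ve_k)-s\ve_n\;.
$$
Different $t\in T_N$ give different weights.

\begin{prop}\label{prop:dec}
The left $\U$-module $\Omega^\bullet_N$ is the direct sum of the copies of $V_{\lambda(t)}$ generated by $\omega_t$ and $\eta_t$, for $t\in T_N$, and of one further isotypic component $H_N$. We have
$$
H_N\simeq V_{(0,\ldots,0,N)}\subset\Omega^0_N\quad\text{if }N\leq0\;,\qquad
H_N\simeq V_{(N-\ell,1,\ldots,1)}\subset\Omega^\ell_N\quad\text{if }N>\ell\;,
$$
and $H_N=0$ otherwise.
\end{prop}

\begin{proof}
Make $W_j$ a $\Kq$-module by giving $e_I$ the weight $\ve_I+(N-j)\ve_n$. Since $\OO=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$, the multiplicity of $V_\lambda$ in $\Omega^j_N$ is $\dim\mathrm{Hom}_{\Kq}(V_\lambda,W_j)$. By (B), it is $1$ if $\lambda$ can be normalized so that
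$$
\sum\nolimits_i\lambda_i=N\;,\qquad\lambda_1\geq\nu_1\geq\lambda_2\geq\ldots\geq\nu_\ell\geq\lambda_n\;,
$$
where $\nu_i=1$ for $i\leq j$ and $\nu_i=0$ for $j<i\leq\ell$, and it is $0$ otherwise. The inequalities force $\lambda_2,\ldots,\lambda_\ell\in\{0,1\}$. If $\lambda_1\geq1$ and $\lambda_n\leq0$, then $\lambda=\lambda(t)$ for some $t=(k,r,s)\in T_N$, and the inequalities hold exactly for $j=k-1$ and $j=k$. If $\lambda_1\leq0$, they hold exactly when $j=0$ and $\lambda=(0,\ldots,0,N)$ with $N\leq0$. If $\lambda_n\geq1$, they hold exactly when $j=\ell$ and $\lambda=(N-\ell,1,\ldots,1)$ with $N>\ell$.
\end{proof}

\section{The spectral triples for $\CP^\ell_q$}\label{sec:triples}
We denote by $\HH_N$ the completion of $\Omega^\bullet_N$, and by $\gamma_N$ the grading equal to $(-1)^k$ on $\Omega^k_N$. The algebra $\Aq$ acts by left multiplication and $\U$ by $\az$. The Dirac operator of \cite{DD10} is the closure of
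$$
D_N:=d+d^\dag\;,\qquad\text{that is}\qquad D_N\big|_{\Omega^k_N}=q^{\frac12(k-N)}\deb+q^{\frac12(k-N-1)}\deb^\dag\;.
$$
Parts (ii) and (iii) below make up \cite[Theorem 6.2]{DD10}.

\begin{thm}\label{thm}
Let $\ell\geq1$, $N\in\Z$ and $0<q<1$.
\begin{itemize}
\item[(i)] The kernel of $D_N$ is $H_N$. For $t=(k,r,s)\in T_N$, the eigenvalues of $D_N$ on the isotypic component of type $\lambda(t)$ are
\begin{equation}\label{eq:spec}
\pm\,q^{-\frac{\ell+1}{2}}\sqrt{[r+k]\,[s+\ell+1-k]}\;,
\end{equation}
each with multiplicity $\dim V_{\lambda(t)}$.
\item[(ii)] $(\Aq,\HH_N,D_N,\gamma_N)$ is a $\U$-equivariant even spectral triple of dimension $0^+$.
\item[(iii)] For odd $\ell$ and $N=\frac12(\ell+1)$, $\Jb$ is an equivariant real structure for it, of KO-dimension $2\ell$ modulo $8$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The operators $d$ and $d^\dag$ are $\U$-linear and change the degree by one. By Proposition \ref{prop:dec} they vanish on $H_N$, and $d\eta_t=d^\dag\omega_t=0$. Since $e_1w_k=0$, Lemma \ref{lemma:d} gives
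\begin{equation}\label{eq:up}
D_N\omega_t=d\omega_t=(-1)^kq^{\frac12(s-r)}[r+k]\,\eta_t\;.
\end{equation}
By \eqref{eq:starprop} and \eqref{eq:dual},
$$
\eta_t^\star=(-q)^{-n}\,x_n^s\,\theta(w_k^\star)\,y_1^r\;,\qquad\omega_t^\star=x_n^s\,\mu(w_k^\star)\,y_1^r\;.
$$
Here $w_k^\star\in W^n_{n-k}$ is a multiple of $e_{k+1}\cdots e_n$, so $e_nw_k^\star=0$. Lemma \ref{lemma:d} applies again, and gives $d(\eta_t^\star)=(-1)^kq^{-n+\frac12(r-s)}[s+n-k]\,\omega_t^\star$. By Proposition \ref{prop:J} this means
\begin{equation}\label{eq:down}
D_N\eta_t=d^\dag\eta_t=(-1)^kq^{-n+\frac12(r-s)}[s+n-k]\,\omega_t\;.
\end{equation}
By \eqref{eq:up} and \eqref{eq:down}, $D_N$ has the two eigenvalues \eqref{eq:spec} on the span of $\omega_t$ and $\eta_t$. Each of the two eigenvectors generates a copy of $V_{\lambda(t)}$ on which $D_N$ is scalar.

\smallskip

(ii) By (i), $\Omega^\bullet_N$ has an orthonormal basis of eigenvectors of the symmetric operator $D_N$, which is therefore essentially self-adjoint there. Since $[m]\geq q^{1-m}$ for every integer $m\geq1$, the eigenvalues \eqref{eq:spec} have modulus at least $q^{-(r+s)/2}$. Their multiplicities are bounded by a polynomial in $r+s$, and each value of $r+s$ comes from at most $\ell$ elements of $T_N$. Hence $(1+D_N^2)^{-\epsilon}$ is of trace class for every $\epsilon>0$. In particular the resolvent is compact.

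Let $a\in\Aq$. By Proposition \ref{prop:Leib}, $[d,a]$ acts on $\Omega^k_N$ as left multiplication by $q^{\frac12(k-N)}\deb a$. This is a finite matrix of left multiplications by elements of $\OO$, so it is bounded. Then so is
\begin{equation}\label{eq:comm}
[D_N,a]=[d,a]-[d,a^*]^\dag\;.
\end{equation}
By Sec.~\ref{sec:O}, $\Omega^\bullet_N$ carries a degree-preserving $*$-representation of $\Aq\rtimes\U$. The operator $D_N$ commutes with $\U$ and anticommutes with $\gamma_N$.

\smallskip

(iii) Now $n-N=N$, so $\Jb$ extends to an antiunitary operator on $\HH_N$. As $\ell$ is odd, $\Jb\gamma_N=-\gamma_N\Jb$, and Proposition \ref{prop:J} gives $\Jb^2=(-1)^{\frac12(\ell+1)}$. The relation $\Jb d^\dag=d\Jb$ then implies $\Jb d=d^\dag\Jb$, so $\Jb D_N=D_N\Jb$.

Let $a,b\in\Aq$. By \eqref{eq:starprop} and \eqref{eq:J}, $\Jb b\Jb^{-1}$ is right multiplication by $K_\rho\az b^*$. It commutes with $a$ and $[d,a]$, which are left multiplications in each degree. The set of all the operators $\Jb b\Jb^{-1}$ is closed under adjoints, so they commute with $[d,a^*]^\dag$ as well. By \eqref{eq:comm} they commute with $[D_N,a]$.

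Finally, the map $\star$ has the equivariance property \eqref{eq:starprop}, and $\omega^\star=\Jb\bigl(q^{\frac{\ell}{2}(n-N)}K_\rho\az\omega\bigr)$. The operator $K_\rho\az$ is diagonal in an orthonormal basis, with positive eigenvalues. So $\Jb$ is the antiunitary part of $\star$.
\end{proof}

\appendix

\section{Definitions}\label{app:A}
We use the same notions as \cite{DD10}; see also \cite{Con96,Sit03}. Let $\A$ be a unital left $\U$-module $*$-algebra. An \emph{equivariant spectral triple} $(\A,\HH,D)$ consists of a $*$-representation of $\A\rtimes\U$ on a dense subspace of a Hilbert space $\HH$, and of a self-adjoint operator $D$ with compact resolvent whose domain contains this subspace. One requires that $D$ commute with $\U$ there, and that $a$ and $[D,a]$ be bounded for $a\in\A$. The triple has \emph{dimension $0^+$} if $(1+D^2)^{-\epsilon}$ is of trace class for all $\epsilon>0$. It is \emph{even} if a grading $\gamma$ is given which commutes with $\A\rtimes\U$ and anticommutes with $D$.

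For odd $\ell$, a \emph{real structure} of KO-dimension $2\ell$ modulo $8$ is an antiunitary operator $\Jb$ such that, for all $a,b\in\A$,
\begin{gather*}
\Jb^2=(-1)^{\frac12(\ell+1)}\;,\qquad\Jb D=D\Jb\;,\qquad\Jb\gamma=-\gamma\Jb\;,\\
[a,\Jb b\Jb^{-1}]=0\;,\qquad[[D,a],\Jb b\Jb^{-1}]=0\;.
\end{gather*}
It is \emph{equivariant} if it is the antiunitary part of an antilinear operator $T$ with $Th=S(h)^*T$ for all $h\in\U$.

\section{Comparison with the literature}\label{app:B}
The Grassmann algebra $\Gr{\ell}$, with its basis and its action, is that of \cite{DD10}. There the twist is fixed with $\hat K=(K_1K_2^2\cdots K_\ell^\ell)^{2/n}$, which acts on the weight $\lambda$ as $q^{\frac1n\sum_i\lambda_i-\lambda_n}$. The condition $\omega\za\hat K=q^{k-\ell N/n}\omega$ imposed there is thus our condition on the weight of $\omega_I$. Our $Y_i$ is the element $\hat KX_i$ of \cite{DD10}, so the operators $\deb$ and $D_N$ are the same. The real structure is defined there, on $\Omega^k_N$, by
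$$
\Jb\omega=q^{\frac{\ell}{2}(\frac n2-N)}K_\rho\az(\Jb_0\omega)\za\hat K^{2n}\;,\qquad
(\Jb_0\omega)_{I^c}=(-q)^{-|I^c|}q^{\frac14\ell n}(\omega_I\za K_\rho^2)^*\;.
$$
By \eqref{eq:Krho}, $\Jb_0\omega=q^{2nk-\ell N-\frac34\ell n}\omega^\star$. Since $\omega^\star\za\hat K^{2n}=q^{2\ell N-2nk}\omega^\star$, this definition agrees with \eqref{eq:J}.

For $q\to1$ the eigenvalues \eqref{eq:spec} tend to $\pm\sqrt{(r+k)(s+\ell+1-k)}$. If $N\leq0$, for example, these are $\pm\sqrt{(r+k)(r+\ell+1-N)}$ with $r\geq0$ and $1\leq k\leq\ell$. We recover the spectrum of the twisted Dirac operators on $\CP^\ell$, as given in \cite{DHMO08} and \cite[App.~B]{DD10}.

\end{document}
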